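# A short proof of the central limit theorems for the weighted Indian buffet process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit theorems of Berti, Crimaldi, Pratelli and Rigo for the Indian buffet process with random weights are given short, self-contained proofs. The main one concerns the mean number $\overline K_n$ of dishes per customer. Conditionally on the whole sequence of weights, the number of dishes of each customer is exactly Poisson, and both stable central limit theorems for $\overline K_n$ come from one sum of martingale differences with known coefficients. Positivity of the limiting variance follows from an explicit supermartingale. For a negative discount parameter, the original positivity statement needs a correction, which is provided.

## 1. Introduction

Let customers $1,2,\ldots$ visit a buffet with infinitely many dishes. Each takes some of the dishes already tried, with probabilities depending on their popularity, and a Poisson number of new ones. This is the Indian buffet process (IBP) of [9], in the three-parameter form of [14]. In the *weighted* IBP of Berti, Crimaldi, Pratelli and Rigo [4], customer $n$ contributes a random amount $R_n$ to the popularity of each dish taken.

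Write $L_n$ for the number of distinct dishes after $n$ customers, $K_n$ for the number taken by customer $n$, and $\mathcal F_n$ for the history up to time $n$. Under conditions on the weights, three results are obtained in [4]:

(i) a strong law for $L_n$;

(ii) a stable central limit theorem (CLT) for $L_n$;

(iii) a.s. convergence of $\overline K_n=\frac1n\sum_{k\le n}K_k$ to a random limit $Z$, and stable CLTs for
$$\sqrt n\,\{\overline K_n-Z\}\qquad\text{and}\qquad\sqrt n\,\{\overline K_n-E(K_{n+1}\mid\mathcal F_n)\}.$$

The main result is (iii), Theorem 8 of [4], and our purpose is to simplify its proof. The same approach gives (i) and (ii) in a few lines, so these are included too.

The only earlier proof of (iii) known to us is the original one. It bounds exponential moments of $K_n$ by an iteration, and then checks four conditions on the increments of $E(K_{n+1}\mid\mathcal F_n)$ in order to apply a general CLT from [3]. That CLT rests in turn on the strong form of stable convergence of [8]. Positivity of the variance is deduced from the absence of atoms of an urn limit, for which the reader is referred to the methods of [2, 12]. Unit weights require a further argument, based on conditional identity in distribution.

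None of these tools is needed here. We place *all* the weights, future ones included, in the initial $\sigma$-field. Then $K_{n+1}$ is conditionally Poisson with an explicit bounded mean $\mu_n$, which settles every moment bound. After subtraction of $\mu_n$, the predictive mean is a martingale and the predictive variance is a supermartingale. Both CLTs reduce to a linear combination of the prediction errors whose coefficients are known at time $0$, and a Taylor expansion handles such a sum. No martingale CLT and no result on urns is quoted.

Two remarks complete this introduction.

*The case of negative discount.* Theorem 8 of [4] asserts that the limiting variance is a.s. positive. When the discount parameter $\beta$ is negative, however, there is a positive probability that nobody ever takes a dish, and the variance then vanishes. We show that this is the only exception. Every other assertion of that theorem is proved as stated.

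*Sources of the ideas.* The use of the gamma estimate (4), the recursion for the predictive mean, and the use of Jensen's inequality for the predictive variance come from [4]. The strong law of Section 2.1 and the expansion of $\overline K_n$ in terms of predictive increments appear in [3]. Lemma 1 is an easy case of the stable martingale CLT (see [10], Chapter 3), and we prove it by Lindeberg's replacement method (compare [5], Section 35). For the unweighted IBP, the Poisson law of $K_n$ is well known [9, 14], as is the description of each dish by a Pólya urn [6]. Pemantle [13] proved that a time-dependent Pólya urn with bounded reinforcements has its limit in $(0,1)$; see also [7], and [11] for a proof using logarithms. Our last step reproves this fact by a short variant of the logarithmic method.

## 2. Preliminaries

### 2.1. Basic notation

We work on a probability space $(\Omega,\mathcal A,P)$. A bar denotes an average, as in $\overline X_n=\frac1n\sum_{k\le n}X_k$. The letter $C$ stands for a finite nonrandom constant, which may change from line to line but does not depend on the time indices.

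We use the following *strong law*. If $(X_n)$ is adapted to a filtration $(\mathcal U_n)$ and $\sup_nE(X_n^2)<\infty$, then
$$E(X_{n+1}\mid\mathcal U_n)\xrightarrow{\text{a.s.}}X\quad\Longrightarrow\quad\overline X_n\xrightarrow{\text{a.s.}}X.\tag{1}$$
Indeed, the martingale $\sum_{k\le n}\{X_k-E(X_k\mid\mathcal U_{k-1})\}/k$ is bounded in $\mathbb L^2$, so it converges a.s. and Kronecker's lemma applies.

### 2.2. Stable convergence

Let $W\ge0$ be a random variable, and let $\mathcal N(0,0)=\delta_0$. We write $X_n\to\mathcal N(0,W)$ *stably* if, whenever $P(H)>0$, the law of $X_n$ given $H$ converges weakly to the mixture $E\{\mathcal N(0,W)\mid H\}$. By Lévy's continuity theorem, this amounts to
$$E(I_H\,e^{itX_n})\longrightarrow E(I_H\,e^{-t^2W/2})\qquad\text{for all }t\in\mathbb R,\ H\in\mathcal A.\tag{2}$$
Adding to $X_n$ a term that tends to $0$ in probability does not affect (2).

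If $W$ and all the $X_n$ are measurable with respect to $\mathcal U_\infty=\sigma(\bigcup_j\mathcal U_j)$, it is enough to check (2) for $H\in\bigcup_j\mathcal U_j$. For a general $H$, replace $I_H$ by $P(H\mid\mathcal U_\infty)$ and approximate the latter in $\mathbb L^1$ by simple $\mathcal U_j$-measurable functions.

**Lemma 1.** *Let $(\xi_k:k\ge1)$ be martingale differences for $(\mathcal U_k:k\ge0)$, with*
$$\sup_kE|\xi_k|^3<\infty\qquad\text{and}\qquad V_k:=E(\xi_{k+1}^2\mid\mathcal U_k)\xrightarrow{\text{a.s.}}V.$$
*Let $w_{n,k}$ be $\mathcal U_0$-measurable and suppose that, for some constants $D$ and $w$,*
$$|w_{n,k}|\le d_{n,k}:=\frac{D\sqrt n}{\max(n,k)}\qquad\text{and}\qquad\sum_kw_{n,k}^2\xrightarrow{\text{a.s.}}w.$$
*Then $X_n=\sum_kw_{n,k}\,\xi_k\to\mathcal N(0,wV)$ stably.*

*Proof.* We have $\sum_kd_{n,k}^2\le2D^2$ and $\sum_kd_{n,k}^3\le2D^3/\sqrt n$. In particular, the series defining $X_n$ converges a.s. Also, $V_k\to V$ in $\mathbb L^1$, because $E(V_k^{3/2})\le E|\xi_{k+1}|^3\le C$. Since $t$ can be absorbed into the coefficients, it suffices to prove (2) for $t=1$.

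Fix $j$ and $H\in\mathcal U_j$. For $k\ge j$, set
$$\Phi_{n,k}=\exp\Big\{i\sum_{l\le k}w_{n,l}\,\xi_l-\frac{V_j}2\sum_{l>k}w_{n,l}^2\Big\}.$$
For $k>j$, the difference $\Phi_{n,k}-\Phi_{n,k-1}$ equals
$$e^{iw_{n,k}\xi_k}-e^{-w_{n,k}^2V_j/2}$$
times a $\mathcal U_{k-1}$-measurable factor of modulus at most $1$. For real $y$, both $|e^{iy}-1-iy+y^2/2|$ and $|e^{-y^2/2}-1+y^2/2|$ are at most $|y|^3$. Conditioning on $\mathcal U_{k-1}$ therefore gives
$$\big|E\{I_H(\Phi_{n,k}-\Phi_{n,k-1})\}\big|\le\tfrac12d_{n,k}^2\,E|V_{k-1}-V_j|+C\,d_{n,k}^3.$$
Sum over $k>j$. Almost surely, $\Phi_{n,k}\to e^{iX_n}$ as $k\to\infty$, and $\Phi_{n,j}\to e^{-wV_j/2}$ as $n\to\infty$. By bounded convergence,
$$\limsup_n\big|E\{I_H(e^{iX_n}-e^{-wV_j/2})\}\big|\le D^2\sup_{k\ge j}E|V_k-V_j|.$$
Now let $j\to\infty$, keeping $H$ fixed. $\square$

## 3. The model

We recall the model of [4]. Fix a diffuse probability measure $m$ on a separable metric space of dishes, and constants
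$$\alpha>0,\qquad\beta<1,\qquad c>-\beta,\qquad u>\max(\beta,0).$$
Customer $n$ has a weight $R_n\ge u$ and takes a finite set of dishes, with counting measure $M_n$ and cardinality $K_n$. The weight $R_n$ is independent of $(M_1,\ldots,M_n,R_1,\ldots,R_{n-1})$.

Let $\mathcal F_n=\sigma(M_1,R_1,\ldots,M_n,R_n)$, with $\mathcal F_0$ trivial. Let $S_n$ be the set of dishes taken up to time $n$, with $S_0=\varnothing$, and put $L_n=\operatorname{card}(S_n)$ and $N_n=L_n-L_{n-1}$. For $n\ge0$ and $x\in S_n$, define
$$s_n=c+\sum_{k\le n}R_k,\qquad J_n(x)=\frac{\sum_{k\le n}R_kM_k\{x\}-\beta}{s_n},\qquad\Lambda_n=\kappa\,\frac{\Gamma(s_n+\beta)}{\Gamma(s_n+1)},$$
where $\kappa=\alpha\,\Gamma(c+1)/\Gamma(c+\beta)$. The sampling rule is as follows.

> **(S)** Given $\mathcal F_n$, the variables $N_{n+1}$ and $M_{n+1}\{x\}$, $x\in S_n$, are independent. The first is $\operatorname{Poi}(\Lambda_n)$, and $M_{n+1}\{x\}$ is an indicator with mean $J_n(x)$. The $N_{n+1}$ new dishes are drawn independently from $m$.

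We enlarge the filtration to
$$\mathcal H_n=\mathcal F_n\vee\sigma(R_1,R_2,\ldots),\qquad n\ge0.$$
Applying the independence assumption successively to $R_l,R_{l-1},\ldots,R_{n+1}$, for any $l>n$, shows that $(R_k:k>n)$ is independent of $\mathcal F_n\vee\sigma(M_{n+1})$. Hence **(S) remains true with $\mathcal H_n$ in place of $\mathcal F_n$**. All the $R_n$, $s_n$ and $\Lambda_n$ are $\mathcal H_0$-measurable. From now on, martingales refer to $(\mathcal H_n)$.

The definition of $J_n$ gives
$$J_n(x)=\begin{cases}J_{n-1}(x)+\dfrac{R_n}{s_n}\big(M_n\{x\}-J_{n-1}(x)\big)&\text{if }x\in S_{n-1},\\[2mm] p_n:=\dfrac{R_n-\beta}{s_n}&\text{if }x\in S_n\setminus S_{n-1}.\end{cases}\tag{3}$$
Thus, given $\mathcal H_{n-1}$, the $J_n(x)$ for $x\in S_{n-1}$ are independent with means $J_{n-1}(x)$. They are joined by an independent $\operatorname{Poi}(\Lambda_{n-1})$ number of copies of $p_n$.

Finally, $s_n\ge vn$ for $n\ge1$, where $v=\min(u,c+u)>0$. Stirling's formula gives $\Gamma(y+\beta)/\Gamma(y+1)=y^{\beta-1}\{1+O(1/y)\}$ for $y\ge c+u$; see [1], (6.1.47). Therefore
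$$|\Lambda_n-\kappa s_n^{\beta-1}|\le Cn^{\beta-2}\qquad\text{and}\qquad\Lambda_n\le Cn^{\beta-1}\qquad\text{for }n\ge1.\tag{4}$$

## 4. Asymptotic behavior of $L_n$

This section reproves Theorems 4 and 5 of [4], and is not needed for Section 5. Put $a_n=\log n$ if $\beta=0$, and $a_n=n^\beta$ if $\beta\in(0,1)$.

**Theorem 2.** *Let $\beta\in[0,1)$ and $\overline R_n\to r$ a.s. for a constant $r$. Set $\lambda=\kappa/r$ if $\beta=0$, and $\lambda=\kappa r^{\beta-1}/\beta$ otherwise. Then $L_n/a_n\to\lambda$ a.s. If in addition*
$$\sum_{k\le n}k^{\beta-1}E|\overline R_k-r|=o(\sqrt{a_n}),\tag{5}$$
*then $\sqrt{a_n}\,\{L_n/a_n-\lambda\}\to\mathcal N(0,\lambda)$ stably.*

*Proof.* Let $\theta_n=\sum_{k=0}^{n-1}\Lambda_k$. Note that $\sum_{k=1}^{n-1}\kappa(rk)^{\beta-1}=\lambda a_n+O(1)$ and $\min(s_k,rk)\ge vk$. By (4) and the mean value theorem,
$$|\theta_n-\lambda a_n|\le C+C\sum_{k\le n}k^{\beta-1}|\overline R_k-r|.$$
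Hence $\theta_n/a_n\to\lambda$ a.s., and under (5) also $(\theta_n-\lambda a_n)/\sqrt{a_n}\to0$ in $\mathbb L^1$.

Given $\mathcal H_0$, rule (S) says that $(L_n)$ is distributed as a unit rate Poisson process observed at the times $\theta_n$. So $L_n/\theta_n\to1$ a.s. Moreover, for fixed $j$ and $y_n=t/\sqrt{a_n}$,
$$E\big(e^{iy_n(L_n-\theta_n)}\mid\mathcal H_j\big)=\exp\big\{iy_n(L_j-\theta_j)+(\theta_n-\theta_j)(e^{iy_n}-1-iy_n)\big\}\xrightarrow{\text{a.s.}}e^{-\lambda t^2/2}.$$
This gives (2) for $(L_n-\theta_n)/\sqrt{a_n}$. $\square$

To count only the dishes in a Borel set $B$, as in Theorem 7 of [4], multiply $\theta_n$ and $\lambda$ by $m(B)$ throughout.

## 5. Asymptotic behavior of $\overline K_n$

### 5.1. The result

Let $L=\sup_nL_n$, so that $\{L=0\}$ is the event that no dish is ever taken.

**Theorem 3.** *Assume that, for some constants $b,r,q$,*
$$\sup_nR_n\le b,\qquad E(R_n)\to r,\qquad E(R_n^2)\to q.$$
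*Assume also that either $\beta<1/2$, or $\beta<1$ and $R_n=1$ for all $n$. Then:*

(a) *There are real random variables $Z$ and $Q$ such that*
$$\overline K_n\xrightarrow{\text{a.s.}}Z\qquad\text{and}\qquad\frac1n\sum_{k\le n}K_k^2\xrightarrow{\text{a.s.}}Q.$$

(b) *With $\sigma^2=\dfrac{2q-r^2}{r^2}(Q-Z^2)$ and $\tau^2=\dfrac{q-r^2}{r^2}(Q-Z^2)$,*
$$\sqrt n\,\{\overline K_n-Z\}\to\mathcal N(0,\sigma^2)\quad\text{stably},$$
$$\sqrt n\,\{\overline K_n-E(K_{n+1}\mid\mathcal F_n)\}\to\mathcal N(0,\tau^2)\quad\text{stably}.$$

(c) *$Z^2<Q$ a.s. on $\{L>0\}$. If $\beta\ge0$, this event has probability one.*

In [4], the inequality $Z^2<Q$ is stated to hold a.s. for $\beta<0$ as well. But $Z=Q=0$ on $\{L=0\}$, and (S) gives
$$P(L=0)=E\exp\Big(-\sum_{n\ge0}\Lambda_n\Big),\tag{6}$$
which is positive for every $\beta<0$ by (4). For example, if $\alpha=1$, $\beta=-1$, $c=2$ and $R_n=1$, then $\Lambda_n=2/\{(n+1)(n+2)\}$ and $P(L=0)=e^{-2}$. So (c) cannot be improved. The argument in [4] uses $L_n\to\infty$, which requires $\beta\ge0$.

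### 5.2. The proof

Define the $\mathcal H_0$-measurable variables
$$\mu_n=\Lambda_n+\sum_{k=1}^np_k\Lambda_{k-1}\qquad\text{and}\qquad\mu=\sum_{k\ge1}p_k\Lambda_{k-1}.$$
Since $0<p_k\le C/k$, estimate (4) gives $\mu_n\le C$ and $|\mu_n-\mu|\le Cn^{\beta-1}$. If all the weights equal $1$, then $\Gamma(y+1)=y\Gamma(y)$ gives $\Lambda_n=(1-p_n)\Lambda_{n-1}$, so that $\mu_n=\mu$ for all $n$. In both cases of the theorem, therefore,
$$\sqrt n\,E|\mu_n-\mu|\longrightarrow0.\tag{7}$$

*The law of $K_n$.* Fix $t\in[0,1]$ and let $\Pi_n=\prod_{x\in S_n}\{1-tJ_n(x)\}$, with $\Pi_0=1$. By (S) and (3),
$$E\{(1-t)^{K_{n+1}}\mid\mathcal H_n\}=e^{-t\Lambda_n}\,\Pi_n\qquad\text{and}\qquad E(\Pi_n\mid\mathcal H_{n-1})=e^{-tp_n\Lambda_{n-1}}\,\Pi_{n-1}.$$
It follows that $E\{(1-t)^{K_{n+1}}\mid\mathcal H_0\}=e^{-t\mu_n}$. That is, $K_{n+1}$ is $\operatorname{Poi}(\mu_n)$ given the weights. In particular,
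$$\sup_nE(K_n^4)<\infty.\tag{8}$$

*Proof of* (a). Let $T_n=\sum_{x\in S_n}J_n(x)$. Given either $\mathcal F_n$ or $\mathcal H_n$, the mean and variance of $K_{n+1}$ are
$$Z_n=\Lambda_n+T_n\qquad\text{and}\qquad V_n=\Lambda_n+\sum_{x\in S_n}J_n(x)\{1-J_n(x)\}.$$
Consider the martingale differences
$$\xi_k=K_k-Z_{k-1}\qquad\text{and}\qquad\eta_k=N_k-\Lambda_{k-1}.$$
By (8), $\sup_kE(\xi_k^4)<\infty$. By (4), $E(\eta_k^2)=E(\Lambda_{k-1})\le Ck^{\beta-1}$. Summing (3) over the dishes gives
$$T_k-T_{k-1}=\frac{R_k}{s_k}(\xi_k-\eta_k)+p_kN_k=\frac{R_k\xi_k-\beta\eta_k}{s_k}+p_k\Lambda_{k-1},$$
and consequently
$$Z_n-\mu_n=\sum_{k\le n}\frac{R_k\xi_k-\beta\eta_k}{s_k}.\tag{9}$$
As $s_k\ge vk$, this martingale is bounded in $\mathbb L^2$. Hence $Z_n$ has a finite a.s. limit $Z$.

The function $y(1-y)$ is concave and at most $y$. Applying Jensen's inequality to the old dishes in (3), and this bound to the new ones, yields
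$$E(V_n-\Lambda_n\mid\mathcal H_{n-1})\le V_{n-1}-\Lambda_{n-1}+p_n\Lambda_{n-1}.$$
Thus $V_n-\mu_n$ is a supermartingale bounded below by a constant, and $V_n$ has a finite a.s. limit $V$.

By (8), the strong law (1) applies to $K_n$ and to $K_n^2$, whose predictive means converge to $Z$ and $V+Z^2$. This proves (a), with $Q-Z^2=V$.

*Proof of* (b). By (9), for $n\ge0$,
$$Z-Z_n=\sum_{k>n}\frac{R_k}{s_k}\,\xi_k+\varepsilon_n,\qquad\text{where }\ \varepsilon_n=\mu-\mu_n-\beta\sum_{k>n}\frac{\eta_k}{s_k}.\tag{10}$$
The last series has second moment at most $C\sum_{k>n}k^{\beta-3}=o(1/n)$. Together with (7), this gives $E|\varepsilon_n|=o(n^{-1/2})$. Hence both $\sqrt n\,\varepsilon_n$ and $n^{-1/2}\sum_{j<n}\varepsilon_j$ tend to $0$ in $\mathbb L^1$.

Put $\rho_k=kR_k/s_k$ and
$$w_{n,k}=\frac{1-\rho_k}{\sqrt n}\quad\text{for }k\le n,\qquad w_{n,k}=-\frac{\sqrt n\,\rho_k}{k}\quad\text{for }k>n.$$
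Substitute (10) into the identity
$$n(\overline K_n-Z)=\sum_{k=1}^n\xi_k-\sum_{j=0}^{n-1}(Z-Z_j).$$
The term $R_k\xi_k/s_k$ occurs $\min(k,n)$ times, which gives the first line below. Adding $\sqrt n$ times (10) gives the second:
$$\begin{aligned}\sqrt n\,(\overline K_n-Z)&=\sum_{k\ge1}w_{n,k}\,\xi_k+o_P(1),\\ \sqrt n\,(\overline K_n-Z_n)&=\sum_{k\le n}w_{n,k}\,\xi_k+o_P(1).\end{aligned}\tag{11}$$

The $w_{n,k}$ are $\mathcal H_0$-measurable, and they obey the bound in Lemma 1 because $0\le\rho_k\le b/v$. It remains to sum their squares. The weights are independent and bounded, so (1), applied in their own filtration, gives $\overline R_n\to r$ and $\frac1n\sum_{k\le n}R_k^2\to q$ a.s. It follows that $\rho_k-R_k/r\to0$ a.s., and that the averages of $\rho_k$ and $\rho_k^2$ tend a.s. to $1$ and $q/r^2$. Hence
$$\sum_{k\le n}w_{n,k}^2=\frac1n\sum_{k\le n}(1-\rho_k)^2\xrightarrow{\text{a.s.}}\frac q{r^2}-1,\qquad\sum_{k>n}w_{n,k}^2=n\sum_{k>n}\frac{\rho_k^2}{k^2}\xrightarrow{\text{a.s.}}\frac q{r^2}.$$
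For the second limit, put $B_k=\sum_{l\le k}(\rho_l^2-q/r^2)=o(k)$ and sum by parts:
$$\sum_{k>n}\frac{\rho_k^2-q/r^2}{k^2}=-\frac{B_n}{(n+1)^2}+\sum_{k>n}B_k\Big\{\frac1{k^2}-\frac1{(k+1)^2}\Big\}=o(1/n).$$
Lemma 1 now applies to the two sums in (11), with $w=2q/r^2-1$ and $w=q/r^2-1$ respectively. Since $V=Q-Z^2$, this proves (b).

*Proof of* (c). Fix $j\ge1$. For $x\in S_j$ and $n\ge j$, let $A_n(x)=s_nJ_n(x)$. By the definition of $J_n$,
$$A_n(x)\ge u-\beta>0\qquad\text{and}\qquad s_n-A_n(x)\ge c+\beta>0.$$
Define
$$W_n(x)=\log\frac{s_n}{A_n(x)}+\frac b{A_n(x)}\ \ge0.$$
Abbreviate $A=A_n(x)$, $s=s_n$ and $R=R_{n+1}$. Given $\mathcal H_n$, the variable $A_{n+1}(x)$ equals $A+R$ with probability $A/s$, and $A$ otherwise. Since $y/(1+y)\le\log(1+y)\le y$ for $y\ge0$, and $R\le b$,
$$\begin{aligned}E\{W_{n+1}(x)-W_n(x)\mid\mathcal H_n\}&=\log\Big(1+\frac Rs\Big)-\frac As\Big\{\log\Big(1+\frac RA\Big)+\frac{bR}{A(A+R)}\Big\}\\&\le\frac Rs\Big(1-\frac{A+b}{A+R}\Big)\le0.\end{aligned}$$
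Since $E(L_j)<\infty$, the sums $\sum_{x\in S_j}W_n(x)$, $n\ge j$, are integrable. They form a nonnegative supermartingale, and so are a.s. bounded. As $W_n(x)\ge-\log J_n(x)$, we obtain, a.s.,
$$\inf_{n\ge j}J_n(x)>0\qquad\text{for all }x\in S_j.$$

The sequence $s_n-A_n(x)=s_n\{1-J_n(x)\}$ follows the same transition rule as $A_n(x)$. The same computation thus gives $\inf_{n\ge j}\{1-J_n(x)\}>0$. Since $V_n\ge J_n(x)\{1-J_n(x)\}$, we conclude that $Q-Z^2=V>0$ a.s. on $\{L_j>0\}$. The union of these events over $j$ is $\{L>0\}$.

Finally, if $\beta\ge0$, then $\sum_n\Lambda_n=\infty$ by (4) and $s_n\le c+bn$. So $P(L=0)=0$ by (6). $\square$

**Remark.** The assumption that $\beta<1/2$ or $R_n\equiv1$ was used only in (7). If the terms $\mu-\mu_j$ are kept in (11), the same proof shows that, for every $\beta<1$,
$$\sqrt n\,\Big\{\overline K_n-Z-\frac1n\sum_{j=0}^{n-1}(\mu_j-\mu)\Big\}\longrightarrow\mathcal N(0,\sigma^2)\quad\text{stably}.$$
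The extra centering is a function of the weights alone.
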